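\documentclass[11pt]{amsart}
\usepackage{amssymb}
\title{A short proof of Yasuda's theorem on limits of formal separatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Yasuda studied the closure of the family of formal leaves of a foliation along a curve through a singular point. He showed that five finiteness conditions on this closure are equivalent and that they make its special fiber a formal separatrix. Foliations without separatrices therefore give non-adic formal schemes. We give a short proof of these results, based on the fact that the local ring of an algebraic curve is not complete.
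\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The closure of a formal subscheme of a Noetherian formal scheme need not be adic. Yasuda \cite{Yasuda} built a theory of formal schemes wide enough to contain such closures, and showed that they occur in the geometry of foliations. Let $C$ be a smooth curve which meets the singular locus of a codimension one foliation in a single point $o$, and let $L_C$ be the closure of the family of formal leaves along $C\setminus\{o\}$. His theorem \cite[Prop.\ 7.3 and Th.\ 7.4]{Yasuda} says that for $L_C$ it is equivalent to be locally Noetherian, adic, locally pre-Noetherian, strict or plain, and that in this case the fiber over $o$ is a formal separatrix. For Jouanolou's foliations, which have no separatrix, all five properties therefore fail \cite[Cor.\ 7.6]{Yasuda}.

This result is the stated motivation of \cite{Yasuda}, and we take it as the main theorem of that paper. We reprove it in full as Theorem \ref{thm-main} and Corollary \ref{cor-main}. An earlier version is in \cite{Yasuda0}. Yasuda's formal schemes have since been applied to foliations by Carter \cite{Carter}, but we know of no proof of the theorem other than Yasuda's.

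The difficulty is to pass from the weakest condition, that the complete stalks are Noetherian, to the strongest, strictness. In \cite{Yasuda} this takes two stages. The first identifies the topology of the stalk with the symbolic topology of a prime ideal, uses analytic irreducibility of the stalk, and applies Zariski's comparison of symbolic and ordinary powers to obtain adicness. The second is a structure theorem for adic limits of quotient rings \cite[Prop.\ 6.18]{Yasuda}. The separatrix is then derived from an equation of $L_C$ by means of complete modules of differentials.

We replace both stages with one observation (\S\ref{sec-closure}). Put $R=\cO_{C,o}$. At each infinitesimal order, the behavior of the closure is controlled by a module over the completion $\hat R$. If the stalk is Noetherian, this module is finite over $R$ itself, and since $R\ne\hat R$ it has finite length. This gives strictness. A dimension count gives the equation, and the equation defines a separatrix because the vector fields tangent to the foliation preserve its ideal (\S\ref{sec-foliation}). Symbolic powers, analytic irreducibility and differentials of formal schemes are not used. The last section is independent of this proof. It shows that a linear foliation of the plane already gives a non-adic closure, and it shortens the proof of the explicit example in \cite[Th.\ 6.24]{Yasuda}.

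The definitions, the routine implications in \S\ref{sec-local} and the deduction of the corollary from the theorem follow \cite{Yasuda}, and we include the proofs. The successive approximation that ends the proof of Proposition \ref{prop-strict} is the standard one from Chevalley's lemma \cite[Lem.\ 7]{Chevalley}. The principle that a tower stabilizes when a limit attached to it is small is familiar from Gray's work on $\varprojlim^1$ \cite{Gray}. The homogeneity argument in \S\ref{sec-examples} is Osgood's \cite{Osgood}.

\begin{conv}
Varieties are irreducible and defined over $\CC$. A module is \emph{finite} if it is finitely generated. Two descending chains of ideals are \emph{cofinal} if every member of either chain contains a member of the other. References to \cite{Yasuda} use the arXiv numbering.
\end{conv}

\section{Local properties of closed formal subschemes}\label{sec-local}

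In this section, we spell out Yasuda's five conditions for the formal subschemes that concern us.

Let $Z$ be a locally Noetherian formal scheme in the sense of \cite{EGA}, with an ideal of definition $\cI$. A descending chain of coherent ideals $\cQ_k$ with $\cI^k\subseteq\cQ_k\subseteq\cI$ defines schemes $Y_1\subseteq Y_2\subseteq\cdots$ and a closed formal subscheme $Y=\varinjlim Y_k$ of $Z$. Cofinal chains define the same $Y$. The ring of an affine open subset $W$ and the \emph{complete stalk} at a point $y$ are
\[
\hat\cO_Y(W)=\varprojlim\cO_{Y_k}(W),\qquad \hat\cO_{Y,y}=\varprojlim\cO_{Y_k,y},
\]
with the limit topologies. On an affine open subset $\Spf B\subseteq Z$, we write $I$ and $Q_k$ for the corresponding ideals of $B$, and put $P:=\bigcap_k Q_k$.

\begin{defn}[{\cite[\S 6]{Yasuda}}]
The formal subscheme $Y$ is
\begin{itemize}
\item \emph{adic} if each point has an affine neighborhood $W$ such that the powers of some ideal of $\hat\cO_Y(W)$ form a basis of open ideals;
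\item \emph{locally Noetherian} if moreover these rings can be taken Noetherian;
\item \emph{locally pre-Noetherian} if all complete stalks are Noetherian rings;
\item \emph{strict} if each point has an affine neighborhood $\Spf B\subseteq Z$ on which $(Q_k)$ and $(P+I^k)$ are cofinal;
\item \emph{plain} if all the maps $\hat\cO_{Z,y}\to\hat\cO_{Y,y}$ are surjective.
\end{itemize}
\end{defn}

In \cite{Yasuda}, strictness is phrased as the condition that $\varprojlim B/Q_k$ be the completion of $B/P$ for the quotient topology. That topology is given by the ideals $P+I^k$, so the two formulations agree.

\begin{lem}\label{lem-easy}
Strictness implies the other four properties, and each of the five implies that $Y$ is locally pre-Noetherian.
\end{lem}

\begin{proof}
If $Y$ is strict, it is locally $\Spf B/P$ with the $I$-adic topology, so it is locally Noetherian and adic. The map $\hat\cO_{Z,y}\to\hat\cO_{Y,y}$ is then the $I$-adic completion of the surjection $B_y\to(B/P)_y$, so $Y$ is plain.

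If $Y$ is plain, then $\hat\cO_{Y,y}$ is a quotient of the Noetherian ring $\hat\cO_{Z,y}$. In the remaining cases $Y$ is adic. Let $D=\hat\cO_Y(W)$ be $J$-adic. Then $D/J^2$ is a quotient of some $\cO_{Y_k}(W)$, so $D/J$ is Noetherian and $J/J^2$ is finite. An adic ring with these two properties is Noetherian \cite[0, Cor.\ 7.2.6]{EGA}. For $y\in W$, the complete stalk is the $J$-adic completion of $D_y$, so it is Noetherian too.
\end{proof}

\section{The closure of a family of smooth formal hypersurfaces}\label{sec-closure}

This section contains the core of the proof. No foliation is involved.

\subsection{The setting}

Let $V=\Spec S$ be a smooth affine curve and $o\in V$ a closed point whose ideal is principal, say $tS$. Let $R=\cO_{V,o}$, and let $K$ be its fraction field. The field $K$ is algebraic over $\CC(t)$, whereas $\hat R=\CC[[t]]$ contains the transcendental series $e^t$. So $\hat R\neq R$. Since $\hat R=R+t\hat R$, Nakayama's lemma shows that
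\begin{equation}\label{eq-notfinite}
\text{$\hat R$ is not a finite $R$-module.}
\end{equation}

Write $x=(x_1,\dots,x_n)$, $x'=(x_1,\dots,x_{n-1})$ and $S_t=S[1/t]$, and put
\[
B:=S[[x]]\subseteq B':=S_t[[x]],\qquad I:=(x_1,\dots,x_n)B.
\]
Fix $\varphi\in S_t[[x']]$ without constant term, and let $g:=x_n-\varphi$. Then $\Spf B'/gB'$ is a family of smooth formal hypersurfaces over $V\setminus\{o\}$. Its \emph{closure} $Y$ in $\Spf B$ is formed by taking the scheme-theoretic closure modulo each $I^k$ \cite[\S 3.6]{Yasuda}. That is,
\[
Y=\varinjlim\Spec B/Q_k,\qquad Q_k:=B\cap(gB'+I^kB').
\]
The ideal $Q_k$ is the preimage of $(x')^k$ under $B\to B'/gB'=S_t[[x']]$. Hence $I^k\subseteq Q_k\subseteq Q_1=I$, and
\begin{equation}\label{eq-P}
P=\bigcap_k Q_k=B\cap gB'
\end{equation}
is a prime ideal. Since $I$ is nilpotent modulo $Q_k$, the complete stalk at $o$ is
\[
A:=\hat\cO_{Y,o}=\varprojlim_k\,(B/Q_k)\otimes_SR.
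\]

\subsection{Strictness}

\begin{prop}\label{prop-strict}
If $A$ is Noetherian, then $(Q_k)$ and $(P+I^k)$ are cofinal.
\end{prop}

\begin{proof}
Fix $j\ge1$. We first show that the chain $(Q_k+I^j)_{k\ge j}$ is eventually constant. Put
\[
T_k:=Q_j/(Q_k+I^j),\qquad T:=\varprojlim_k T_k .
\]
After inverting $t$, both $Q_j/I^j$ and $(Q_k+I^j)/I^j$ become the ideal of $B'/I^jB'$ generated by $g$. So $T_k$ is a finite $S$-module killed by a power of $t$. Consequently $T_k=T_k\otimes_SR$, and \emph{$T$ is an $\hat R$-module}.

On the other hand, $T$ is an $R$-submodule of the $R$-algebra
\[
N:=\varprojlim_k\,\bigl(B/(Q_k+I^j)\bigr)\otimes_SR .
\]
The natural map $A\to N$ is surjective, because the levelwise kernels $((Q_k+I^j)/Q_k)\otimes_SR$ have surjective transition maps. So $N$ is Noetherian. The kernel $\fn$ of $N\to(B/I)\otimes_SR=R$ satisfies $\fn^j=0$, and each $\fn^i/\fn^{i+1}$ is finite over $N/\fn=R$. Hence $N$ is finite over $R$, and so \emph{$T$ is finite over $R$}.

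An element of $T$ killed by no power of $t$ would generate a copy of $\hat R$ inside $T$, contrary to \eqref{eq-notfinite}. Thus $T$ is a finite torsion $R$-module and has finite length. It surjects onto every $T_k$, since the maps $T_{k+1}\to T_k$ are surjective. The lengths of the $T_k$ are therefore bounded, and the chain is eventually constant.

Let $M_j$ be its eventual value. For all $j$, we have
\[
I^j\subseteq M_j\subseteq Q_j,\qquad M_j=M_{j+1}+I^j .
\]
Given $q_j\in M_j$, choose successively $q_{i+1}\in M_{i+1}$ with $q_{i+1}\equiv q_i \bmod I^i$, for $i\ge j$. The $I$-adic limit $q\in B$ lies in $q_i+I^i\subseteq Q_i$ for every $i\geq j$. So $q\in P$ and $q_j\in P+I^j$. For large $k$, we conclude that
\[
Q_k\subseteq M_j\subseteq P+I^j\subseteq Q_j. \qedhere
\]
\end{proof}

\subsection{The special fiber}

A bar denotes the image in $B/tB=\CC[[x]]$.

\begin{prop}\label{prop-fiber}
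Suppose that $(Q_k)$ and $(P+I^k)$ are cofinal. Then there is $f\in P$ such that $\bar f$ is a nonzero nonunit and $\bar P=(\bar f)$. The fiber of $Y$ over $o$ is $\Spf\CC[[x]]/(\bar f)$.
\end{prop}

\begin{proof}
The local ring $B_I$ has completion $K[[x]]$, so it is regular of dimension $n$. Its quotient $(B/P)_I$ has completion
\[
\varprojlim\,\bigl(B/(P+I^k)\bigr)\otimes_SK=\varprojlim\,(B/Q_k)\otimes_SK=K[[x']],
\]
of dimension $n-1$. Hence the prime $P$ has height one.

Let $\fm=tB+I$. The local ring $B_\fm$ has completion $\CC[[t,x]]$. It is therefore regular, and hence factorial \cite[Th.\ 20.3]{Matsumura}. So $PB_\fm=fB_\fm$ for some $f\in P$. As $B_\fm/tB_\fm=\CC[[x]]$, we get $\bar P=(\bar f)$. The prime elements $f$ and $t$ of $B_\fm$ are not associates, because $f\in I$ and $t\notin I$. Thus $\bar f\ne0$, and $\bar f$ is a nonunit since $f\in I$. Finally, the fiber is
\[
\varinjlim\Spec B/(Q_k+tB)=\varinjlim\Spec B/(P+I^k+tB)=\Spf\CC[[x]]/(\bar f). \qedhere
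\]
\end{proof}

\section{Limits of formal separatrices}\label{sec-foliation}

We now apply the two propositions to the family of leaves of a foliation.

\subsection{The family of leaves}

Let $X$ be a smooth variety of dimension $n$. A \emph{foliation} on $X$ is a saturated invertible subsheaf $\cF\subseteq\Omega_X$ whose local generators $\omega$ satisfy $\omega\wedge d\omega=0$. Its \emph{singular locus} is the zero set of these generators. A \emph{formal separatrix} at a closed point $p$ is a formal subscheme $\Spf\hat\cO_{X,p}/(h)$, where $h$ is a nonzero nonunit dividing $\omega\wedge dh$. Here the completion is taken at the maximal ideal. At a nonsingular point there is exactly one smooth formal separatrix, the \emph{formal leaf}.

Let $C\subseteq X$ be a smooth closed curve which meets the singular locus in exactly one point $o$. Let $Z_C$ be the completion of $C\times X$ along the diagonal copy of $C$. The formal leaves at the points of $C\setminus\{o\}$ are the fibers of a strict closed formal subscheme $L^\circ$ of $Z_C|_{C\setminus\{o\}}$ \cite[Cor.\ 6.4]{Miyaoka}. We denote its closure in $Z_C$ by $L_C$.

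We describe this family in coordinates. Take \'etale coordinates $z_1,\dots,z_n$ near $o$ and a generator $\omega=\sum\omega_i\,dz_i$ of $\cF$. After renumbering, $\omega_n$ does not vanish identically on $C$. Choose a small affine neighborhood $V=\Spec S$ of $o$ in $C$, so that the ideal of $o$ is $tS$ for some $t$ and $\omega_n$ has no zero on $V\setminus\{o\}$. Let $p_1,p_2$ be the projections of $C\times X$, and put $x_i:=p_2^*z_i-p_1^*z_i$. Then $Z_C|_V=\Spf B$ with $B=S[[x]]$. The $S$-derivation $\partial_i=\partial/\partial x_i$ induces $\partial/\partial z_i$ on each fiber. We regard $\omega_i$ as an element of $B$ through $p_2$, so that $\omega_n$ is a unit of $B'$.

By the formal Frobenius theorem with coefficients in the $\QQ$-algebra $S_t$, the integrable system
\[
\partial_i\varphi=-(\omega_i/\omega_n)(x',\varphi)\quad(1\le i<n),\qquad\varphi(0)=0
\]
has a unique solution $\varphi\in S_t[[x']]$. Over $V\setminus\{o\}$, the family $L^\circ$ is defined by $g=x_n-\varphi$.\footnote{A strict family with the formal leaves as fibers is unique. Modulo $I^k$ it is finite over a reduced curve with fibers of constant length, hence flat, so its ideal is determined by its closed fibers.} Thus $L_C|_V$ is the formal scheme $Y$ of \S\ref{sec-closure}, and the system says that
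\begin{equation}\label{eq-leaf}
\partial_ig\equiv\omega_i/\omega_n \pmod{gB'}\qquad(1\le i\le n).
\end{equation}

\subsection{Yasuda's theorem}

\begin{thm}\label{thm-main}
For $X$, $\cF$ and $C$ as above, these five conditions on $L_C\subseteq Z_C$ are equivalent:
\begin{enumerate}
\item it is locally Noetherian;
\item it is adic;
\item it is locally pre-Noetherian;
\item it is strict;
\item it is plain.
\end{enumerate}
When they hold, the fiber of $L_C$ over $o$ is a formal separatrix of $\cF$ at $o$.
\end{thm}

\begin{proof}
By Lemma \ref{lem-easy}, it suffices to deduce (4) and the last assertion from (3). If (3) holds, then $L_C$ is strict over $V$ by Proposition \ref{prop-strict}. Over $C\setminus\{o\}$ it equals $L^\circ$, which is strict. This proves (4).

Let $f\in P$ be as in Proposition \ref{prop-fiber}, so that the fiber is defined by the nonzero nonunit $\bar f$. Consider the derivations $\delta_{ab}:=\omega_a\partial_b-\omega_b\partial_a$ of $B'$. They preserve $B$, and by \eqref{eq-leaf} they preserve $gB'$. By \eqref{eq-P}, they preserve $P$. Hence
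\[
\bar\omega_a\,\partial_b\bar f-\bar\omega_b\,\partial_a\bar f=\overline{\delta_{ab}f}\in\bar P=(\bar f).
\]
These elements are the coefficients of $\omega\wedge d\bar f$, so $\bar f$ divides $\omega\wedge d\bar f$.
\end{proof}

\subsection{Pfaff forms without algebraic solutions}

A \emph{Pfaff form of degree $m$} is a nonzero form $\omega=\sum\omega_i\,dz_i$ on $\CC^3$ whose coefficients are homogeneous polynomials of degree $m$ with $\sum z_i\omega_i=0$. It is integrable. Indeed, if $E$ is the Euler vector field, then $\iota_E\omega=0$ and $\iota_Ed\omega=(m+1)\omega$, so $\iota_E(\omega\wedge d\omega)=0$, and $\iota_E$ is injective on $3$-forms.

An \emph{algebraic solution} of $\omega$ is a nonconstant homogeneous polynomial $h$ dividing $\omega\wedge dh$. Jouanolou \cite[\S 4]{Jouanolou} proved that for $m\ge3$ a very general Pfaff form of degree $m$ has no algebraic solution, and that
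\begin{equation}\label{eq-Jou}
(z_1^{m-1}z_3-z_2^m)\,dz_1+(z_2^{m-1}z_1-z_3^m)\,dz_2+(z_3^{m-1}z_2-z_1^m)\,dz_3
\end{equation}
has none. His theorem supplies forms to which the corollary below applies; it is not used in the proof.

If $\omega$ has no algebraic solution, its coefficients are coprime, because a common factor would be a solution. So $\omega$ generates a foliation on $\CC^3$, whose singular locus is a cone of dimension at most one. The formal scheme $L_C$ is defined for every line $C$ through the origin, apart from the finitely many that lie in this cone.\footnote{These lines are not excluded in \cite[Cor.\ 7.6]{Yasuda}, where the origin is said to be the only singular point. They must be excluded for $L_C$ to be defined. For instance, \eqref{eq-Jou} vanishes on the line $z_1=z_2=z_3$.}

\begin{cor}\label{cor-main}
Let $\omega$ be a Pfaff form without algebraic solutions, and let $C$ be a line through the origin not contained in the singular locus. Then $L_C\subseteq Z_C\cong\Spf\CC[t][[x_1,x_2,x_3]]$ has none of the five properties in Theorem \ref{thm-main}. In particular, it is not adic.
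\end{cor}

\begin{proof}
Otherwise the theorem gives a nonzero nonunit $h\in\CC[[z_1,z_2,z_3]]$ and a formal $2$-form $\eta$ with $\omega\wedge dh=h\eta$. Let $h_r$, with $r\ge1$, be the lowest homogeneous part of $h$, and let $m$ be the degree of $\omega$. The coefficients of $\omega\wedge dh$ have order at least $m+r-1$, so those of $\eta$ have order at least $m-1$. In degree $m+r-1$ we obtain $\omega\wedge dh_r=h_r\eta_{m-1}$. So $h_r$ is an algebraic solution, a contradiction.
\end{proof}

\section{Examples from transcendental series}\label{sec-examples}

In this section, we obtain non-adic closures from a single transcendental series, without Jouanolou's theorem.

\begin{lem}\label{lem-Osgood}
Let $\psi\in s\CC[[s]]$ be transcendental over $\CC(s)$. Then both of the following substitution maps are injective:
\begin{align*}
\CC[t][[u,v]]&\to\CC[t][[s]], & u&\mapsto ts,\quad v\mapsto t\psi(s),\\
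\CC[t,v][[u]]&\to\CC[t][[s]], & u&\mapsto ts,\quad v\mapsto \psi(s).
\end{align*}
\end{lem}

\begin{proof}
Give $t$ and $u$ degree one. Give $v$ degree one in the first case and zero in the second. In both cases the homogeneous parts $h_d(t,u,v)$ of a series $h$ are polynomials, and the coefficient of $t^d$ in the image of $h$ is $h_d(1,s,\psi(s))$. If it vanishes, then $h_d(1,u,v)=0$ by transcendence, and $h_d=0$ by homogeneity.
\end{proof}

\begin{expl}\label{expl-linear}
Let $\lambda\in\CC\setminus\QQ$, and let $\cF$ be the foliation on $\CC^2$ generated by $z_1\,dz_2-\lambda z_2\,dz_1$. Take $C=V=\{(t,t)\}$. The leaf through $(t,t)$ is $z_2=t(z_1/t)^\lambda$, so
\[
\varphi=t\psi(x_1/t),\qquad\psi(s)=(1+s)^\lambda-1 .
\]
The function $\psi$ has infinitely many branches around $s=-1$, so it is transcendental. The first part of Lemma \ref{lem-Osgood} gives $P=0$. By Propositions \ref{prop-strict} and \ref{prop-fiber}, the complete stalk of $L_C$ at the origin is not Noetherian. So $L_C$ has none of the five properties, although both coordinate axes are separatrices.
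\end{expl}

\begin{cor}
Suppose that $\sum_{i\ge1}a_is^i\in\CC[[s]]$ is transcendental over $\CC(s)$. Then the ideal of $\CC[t^{\pm1},v][[u]]$ generated by $v+\sum_{i\ge1}a_it^{-i}u^i$ has zero intersection with $\CC[t,v][[u]]$.
\end{cor}

\begin{proof}
Take $\psi=-\sum a_is^i$. The second substitution in Lemma \ref{lem-Osgood} extends to a map $\CC[t^{\pm1},v][[u]]\to\CC[t^{\pm1}][[s]]$. This map kills the generator and is injective on $\CC[t,v][[u]]$.
\end{proof}

This contains \cite[Th.\ 6.24]{Yasuda}. There it is assumed that $|a_{i+1}/a_i|\to\infty$, so the series diverges, whereas algebraic power series over $\CC$ converge.

\begin{rem}
Proposition \ref{prop-strict} does depend on \eqref{eq-notfinite}. Replace $S$ with $\CC[[t]]$, and take $\varphi$ from Example \ref{expl-linear}. The proof of Lemma \ref{lem-Osgood} still gives $P=0$. Now $B$ is a complete local ring, so by Chevalley's lemma every power of its maximal ideal contains some $Q_k$. Since the $Q_k$ are closed, it follows that $A=B$, which is Noetherian. Yet no $Q_k$ lies in $P+I^2=I^2$, as one sees by clearing denominators in a truncation of $g$.
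\end{rem}

\end{document}
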